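\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator{\Var}{\mathbf{Var}}
\DeclareMathOperator{\Inf}{\mathbf{Inf}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\eps}{\varepsilon}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\Bigl\lVert #1\Bigr\rVert}
\newcommand{\av}[1]{\Bigl[\!\!\Bigl[ #1 \Bigr]\!\!\Bigr]}

\begin{document}

\title{Decoupling a shared quantum oracle,\\ with applications to key agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}
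\maketitle

\begin{abstract}
Suppose Alice and Bob each make $q$ quantum queries to a uniformly random $x \in \{\pm1\}^N$ and exchange classical messages. Their queries before the first message may be arbitrarily adaptive, and their later queries form $D$ parallel layers. We show that a passive eavesdropper who makes
\[
    (q/\eps)^{O((D+1)^2)}
\]
classical queries \emph{decouples} them: up to total variation distance $\eps$, their outputs are independent given her view. The parties may keep quantum memory throughout, and the bound does not depend on $N$, on the number of messages, or on their length.

Hence key agreement in the quantum random oracle model is broken with polynomially many queries when $D$ is constant, and subexponential security requires polynomial depth. Earlier attacks needed perfect completeness, at most two messages, or restrictions to classical queries. The main tool is a bound on the Fisher information that a classical conversation carries about the correlation between the two parties' oracles.
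\end{abstract}

\section{Introduction}

A decoupling theorem compares an expression that uses one random input several times with the expression in which each use receives an independent copy. O'Donnell and Zhao~\cite{OZ16} proved such theorems for low-degree polynomials and applied them to quantum query complexity. One of their motivations was the Aaronson--Ambainis Conjecture~\cite{AA14}, which Turturean~\cite{Tur26} has now proved. Thus the acceptance probability of a quantum algorithm with a random oracle can be estimated with polynomially many classical queries.

That statement concerns a single algorithm, and its two-party counterpart is open. Let two quantum algorithms share a random oracle and talk over a public classical channel. Can they produce a common bit that few queries do not reveal? For classical parties the answer is no, by the theorem of Impagliazzo and Rudich~\cite{IR89}. The quantum question has been studied at least since~\cite{ACC22}, where it was tied to a relative of the Aaronson--Ambainis Conjecture.

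The one-party theorem does not apply directly. Once a party has announced a measurement outcome, its remaining state is postselected, and its acceptance probability is a ratio of polynomials rather than a bounded polynomial. We treat the question as a decoupling problem: we give Alice and Bob two $\rho$-correlated oracles and move $\rho$ from $1$ to $0$. Write $q$ for the number of queries per party and $D$ for the number of query layers after the first message. Our results are these.
\begin{itemize}
    \item (Theorem~\ref{thm:main}.) After $(q/\eps)^{O((D+1)^2)}$ classical queries by an eavesdropper, the outputs of the two parties are $\eps$-close to conditionally independent.
    \item (Corollary~\ref{cor:attack}.) With this many queries she guesses the key almost as well as the honest parties do. The attack is polynomial for constant $D$. In particular it is polynomial for every protocol that makes all of its queries before it starts to talk.
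    \item (Corollary~\ref{cor:depth}.) A protocol with $\poly(n)$ queries and security $2^{n^c}$ must have $D = \Omega(n^{c/2}/\sqrt{\log n})$.
\end{itemize}
We do not settle the question for unrestricted $D$. Remark~\ref{rem:loss} identifies the step at which the dependence on $D$ enters.

\subsection{Definitions}

The oracle is a string $x \in \{\pm1\}^N$. A \emph{query} applies $O_x = \Pi_0 + \sum_{i=1}^N x_i \Pi_i$ to a register with basis $|0\rangle, \dots, |N\rangle$, where $\Pi_i = |i\rangle\langle i|$. The usual query to a function with $m$-bit values can be carried out with $m$ of these queries in parallel.

\begin{definition}
A \emph{$(q,D)$-protocol} is run by two initially unentangled quantum parties, Alice and Bob, as follows.
\begin{enumerate}
    \item \emph{Preprocessing.} Without communicating, each party runs an arbitrary quantum query algorithm.
    \item For $j = 1, \dots, D$ there is a \emph{talk phase}, followed by \emph{layer $j$}. A talk phase consists of any finite number of local quantum operations and classical messages, with no queries. In a layer, each party applies $O_x$ simultaneously to some of its registers.
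    \item After a last talk phase, Alice and Bob measure locally to obtain outputs $a$ and $b$.
\end{enumerate}
Each party has at most $q$ \emph{slots}, that is, applications of $O_x$. The slots are fixed in advance, and a party skips one by querying $|0\rangle$. We call $D$ the \emph{online depth}, and we always take $q \geq \max\{D,2\}$.
\end{definition}

All registers are finite-dimensional. Nothing limits the parties' computation or the quantum states they keep between messages.

\begin{definition}
An \emph{eavesdropper}, Eve, reads all messages and makes classical queries to $x$. Her \emph{view} $\pi$ consists of the messages, her queries and their answers.
\end{definition}

For a function $F$ on $\{\pm1\}^N$, possibly vector-valued, $\partial_i F$ is the derivative of its multilinear expansion with respect to $x_i$. We write $x^{\oplus i}$ for $x$ with its $i$th bit negated, so that $F(x) - F(x^{\oplus i}) = 2x_i\,\partial_iF(x)$. For real-valued $f$ we put $\Inf_i[f] = \E[(\partial_i f)^2]$. The constants in $O(\cdot)$, $\Omega(\cdot)$ and $\poly(\cdot)$ are universal unless a protocol is being fixed.

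\subsection{Two useful inequalities}

The first inequality is the Aaronson--Ambainis Conjecture. We use it only to handle preprocessing.

\begin{theorem}[{Turturean~\cite[Theorem~1.1]{Tur26}}] \label{thm:AA}
There is a constant $c > 0$ such that every $f : \{\pm1\}^N \to [-1,1]$ of degree at most $d$, with $N, d \geq 1$, has a coordinate $j$ with $\Inf_j[f] \geq c \Var[f]^{5/2}/d^6$.
\end{theorem}

The second is standard. Consider functions of independent random \emph{blocks} with values in a real Hilbert space, and let $\E_i$ average over block $i$. Say that $F$ has \emph{block degree} at most $k$ if it is a sum of functions that each depend on at most $k$ blocks.

\begin{fact} \label{fact:ES}
(i) If $F$ has block degree at most $k$, then $\sum_i \E\norm{F - \E_i F}^2 \leq k \E\norm{F}^2$.

(ii) If each $F_i$ has block degree at most $k$ and $\E_i F_i = 0$, then $\E\norm{\sum_i F_i}^2 \leq k \sum_i \E\norm{F_i}^2$.
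\end{fact}
\begin{proof}
Use the orthogonal (Efron--Stein) decomposition $F = \sum_{|S| \leq k} F^{=S}$; see~\cite[Section~8.3]{OD14}. For (i), $F - \E_iF = \sum_{S \ni i} F^{=S}$. For (ii), $(\sum_i F_i)^{=S} = \sum_{i \in S} F_i^{=S}$, and Cauchy--Schwarz applies to each $S$.
\end{proof}

\section{A decoupling theorem, and key agreement applications}

\subsection{Earlier attacks}

For classical parties, Impagliazzo and Rudich~\cite{IR89} gave a polynomial-query attack, and Barak and Mahmoody~\cite{BM09} gave the optimal quadratic one. Eve asks every query that a party is likely to have made. Afterwards the parties' views are almost independent.

For quantum parties the following is known.
\begin{itemize}
    \item \emph{Perfect completeness.} Austrin et al.~\cite{ACC22} attacked protocols that always agree, assuming either that one party is classical or that a conjecture on polynomials holds. Li, Li, Li and Liu~\cite{LLLL26} gave an unconditional $O(q^5)$-query attack on all such protocols.
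    \item \emph{Classical queries.} Kitagawa, Nishimaki, Vill\'anyi and Yamakawa~\cite{KNVY26} allow errors in two settings. In one, all queries before the final round are classical. In the other, the number of rounds is constant and Alice's queries are classical.
    \item \emph{Two messages.} Public-key encryption was ruled out by Cakan, Khurana and Tomer~\cite{CKT26}, and independently in~\cite{PKE26}.
\end{itemize}
For a single party, Blanc, Docter, Strassle and Tan~\cite{BDST26} proved classical simulation for bounded query depth shortly before Theorem~\ref{thm:AA} appeared.

The classical argument does not carry over, because the quantum \emph{states} of the parties cannot be made nearly independent. Let both parties prepare $N^{-1/2}\sum_i x_i|i\rangle$. No position is likely to be queried, yet a swap test accepts with probability $1$. With independent oracles it would accept with probability about $1/2$. So a decoupling theorem must use the fact that the communication is classical.

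\subsection{Our decoupling theorem, and an attack}

The proof of the following theorem occupies Sections~\ref{sec:exp} and~\ref{sec:proof}.

\begin{theorem} \label{thm:main}
Fix a $(q,D)$-protocol and $0 < \eps \leq 1/2$, and let $x$ be uniformly random. There is a deterministic eavesdropper making $(q/\eps)^{O((D+1)^2)}$ classical queries with the following property. The triple $(\pi,a,b)$ is within total variation distance $\eps$ of a triple $(\pi^*,a^*,b^*)$ in which $a^*$ and $b^*$ are conditionally independent given $\pi^*$.
\end{theorem}

\begin{corollary} \label{cor:attack}
With the same number of queries, Eve can output a guess $e$ such that
\[
    \Pr[e = b] \geq \Pr[a = b] - 2\eps.
\]
\end{corollary}
\begin{proof}
Eve samples $e$ from the conditional law of $a^*$ given $\pi^* = \pi$, with an arbitrary choice if that law is undefined. Let $e^*$ be obtained from $\pi^*$ in the same way. By conditional independence, $(e^*,b^*)$ and $(a^*,b^*)$ have the same law. Therefore
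\[
    \Pr[e=b] \geq \Pr[e^*=b^*] - \eps = \Pr[a^*=b^*] - \eps \geq \Pr[a=b] - 2\eps. \qedhere
\]
\end{proof}

\begin{corollary} \label{cor:depth}
Consider a family of $(\poly(n), D(n))$-protocols whose outputs are bits that agree with probability at least $1/2 + \delta(n)$, where $\delta(n) \geq 1/\poly(n)$. Some classical eavesdropper with $n^{O((D+1)^2)}$ queries guesses Bob's bit with probability at least $1/2+\delta/2$. If no eavesdropper with $2^{n^c}$ queries can do so, where $c>0$ is fixed, then $D = \Omega(n^{c/2}/\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Take $\eps = \delta/4$ in Corollary~\ref{cor:attack}.
\end{proof}

\begin{remark}
Already at $D=0$, Corollary~\ref{cor:attack} contains a classical simulation theorem. If both parties run a quantum algorithm that computes some function on most inputs, then Eve computes that function on most inputs. This is why Theorem~\ref{thm:AA} is needed for preprocessing.
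\end{remark}

\begin{remark}
Classical queries made after the first message also count towards $D$. So our result is incomparable with the attacks listed above. To our knowledge it is the first that allows errors, any number of messages, and quantum queries and quantum memory on both sides.
\end{remark}

Several ingredients of the proof come from earlier work. Querying likely positions follows~\cite{IR89,BM09}. Thresholds that grow with the layer, and the resulting type of bound, parallel the one-party analysis of~\cite{BDST26}. We use the hybrid argument of~\cite{BBBV97}, and our ``marks'' are a form of measure-and-reprogram~\cite{DFMS19}. That classical communication hides whether two Haar-random states are equal was shown in~\cite{ALL22,AGL24}. Our use of real amplitudes plays the role of the partial transpose in that line of work. The new step is Lemma~\ref{lem:fisher}.

\section{Interpolating between a shared oracle and independent oracles} \label{sec:exp}

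\subsection{The experiment}

Fix $0 < \gamma \leq 1/2$. For $0 \leq \rho \leq 1$, the experiment $\calE_\rho$ runs the protocol with three changes.

\paragraph{Two oracles.} Alice has an oracle $x$ and Bob has an oracle $y$. The blocks $(x_i,y_i)$ are independent, with uniform marginals and $\E[x_iy_i] = \rho$.

\paragraph{Reveals.} Eve \emph{reveals} positions publicly. To reveal $i$ \emph{from Alice} is to announce $z_i = x_i$, and to reveal it \emph{from Bob} is to announce $z_i = y_i$. From then on, both parties use $z_i$ at position $i$. No position is revealed twice.

Reveal step $0$ precedes preprocessing. In it Eve runs a decision tree on $x$ and reveals from Alice every position that it reads. For $j \geq 1$, reveal step $j$ immediately precedes layer $j$. In it Eve reveals a set $\Delta_j^A$ from Alice and a disjoint set $\Delta_j^B$ from Bob. These sets are functions of the earlier messages and announcements.

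\paragraph{Marks.} Each party keeps private signs $f_1, \dots, f_N$, initially $+1$, and multiplies the oracle value at position $i$ by $f_i$. When $i$ is revealed, $f_i$ is reset to $+1$.

Each slot is \emph{marked} independently with probability $\gamma$. At a marked slot the party first measures the query register, obtaining a position $i$, and tosses a fair coin. It records both privately and makes the query. If the coin shows $1$ and $i \neq 0$, it then negates $f_i$. Marks have no other effect. A mark at $i$ is \emph{live} if $i \neq 0$ and $i$ is unrevealed when the mark is made.

\medskip
When $\rho = 1$ we have $x = y$, so reveals do not affect the parties. Conditioned on there being no marks, $\calE_1$ is therefore the real execution with Eve listening.

\begin{definition}
Regard preprocessing as layer $0$. The event $B_j$ occurs if, by the end of layer $j$, either
\begin{enumerate}
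    \item[(a)] some position carries live marks of both parties, or
    \item[(b)] some position carries a live mark of one party and has been revealed from the other.
\end{enumerate}
Let $b_j(\rho)$ be the probability of $B_j$ in $\calE_\rho$.
\end{definition}

\paragraph{Records.} We may assume that all amplitudes are real, since each party can separately identify $\mathbb{C}^m$ with $\mathbb{R}^{2m}$. By keeping ancillas, we may also assume that each measurement outcome has a single Kraus operator. We order all slots in time, placing Alice's preprocessing before Bob's.

A \emph{record} $\omega$ lists the messages, announcements, marks, coins and outputs up to some point. It determines the sets $K^A$ and $K^B$ revealed from Alice and from Bob, their union $K$, and the values $z$. It also determines the unnormalized states $\psi_\omega(x)$ of Alice and $\phi_\omega(y)$ of Bob. These are obtained by applying the Kraus operators named in $\omega$. An unmarked slot contributes $\sqrt{1-\gamma}$ and a mark at $i$ contributes $\sqrt{\gamma/2}\,\Pi_i$, in addition to the query.

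In $\psi_\omega$, the variable $x_i$ is used only in slots before $i$ is revealed; later slots use the constant $z_i$. Thus $\psi_\omega$ and $\phi_\omega$ are polynomials of degree at most $q$. Let $\chi_\omega$ be the indicator that $x = z$ on $K^A$ and $y = z$ on $K^B$. The probability of $\omega$ is
\begin{equation} \label{eq:record}
    P_\rho(\omega) = \E\bigl[\chi_\omega \, \norm{\psi_\omega(x)}^2 \, \norm{\phi_\omega(y)}^2\bigr].
\end{equation}
At $\rho = 0$ this factors into a term for Alice and a term for Bob. Consequently:
\begin{equation} \label{eq:indep}
    \text{in $\calE_0$, the parties' private records are independent given the public record.}
\end{equation}

We need one more observation. Within a layer $j \geq 1$, all operations are diagonal in the query registers. So the joint law of its marks and the earlier record is unchanged if we make these marks immediately after talk phase $j$, omitting the announcements of step $j$ and the queries. We call this \emph{marking early}. The sets $\Delta^A_j$ and $\Delta^B_j$ are already determined at that time, and hence so is the event $B_j$.

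\subsection{Eve's queries}

Fix $0 < \lambda \leq 1/2$ and put $\eta_j = \lambda^{D+1-j}$ for $0 \leq j \leq D$. Reveal step $0$ comes from the following consequence of Theorem~\ref{thm:AA}.

\begin{lemma} \label{lem:tree}
Let $U_1, \dots, U_N : \{\pm1\}^N \to [0,1]$ have degree at most $d$, where $d \geq 1$, and satisfy $\sum_i U_i \leq 1$. For $0<\delta<1$ there is a decision tree of depth $\poly(d/\delta)$ whose set $K_0(x)$ of queried positions satisfies
\[
    \E_x \sum_{i \notin K_0(x)} U_i(x)^2 \leq \delta.
\]
\end{lemma}
\begin{proof}
Restrict all functions to a subcube. For each free coordinate $j$, let $M_j = \E U_j$ and $J_j = \sum_{i=1}^N \Inf_j[U_i]$. Then $\sum_j M_j \leq 1$ and $\sum_j J_j \leq d\sum_i \E U_i^2 \leq d$.

Call the subcube \emph{unfinished} if $\sum_{j \text{ free}} \E U_j^2 > \delta/2$. We claim that it then has a free $j$ with $M_j + J_j \geq \theta$, where $\theta = \Omega(\delta^5/d^{13})$.

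If $\sum_j M_j^2 \geq \delta/4$, some $M_j$ is at least $\delta/4$. Otherwise $\sum_i \Var[U_i] \geq \delta/4$. For uniformly random signs $s$, let $g_s = \sum_i s_iU_i$. Then $|g_s| \leq 1$ and $\E_s \Var[g_s] \geq \delta/4$. Theorem~\ref{thm:AA} and Jensen's inequality give
\[
    \E_s \sum_j \Inf_j[g_s]^2 \geq c^2(\delta/4)^5/d^{12}.
\]
Vectors $h_i$ in a Hilbert space satisfy $\E_s\norm{\sum_i s_ih_i}^4 \leq 3(\sum_i\norm{h_i}^2)^2$. Taking $h_i = \partial_jU_i$ shows that the left side is at most $3\sum_j J_j^2 \leq 3d\max_j J_j$. This proves the claim.

The tree queries such a $j$ as long as the current subcube is unfinished. The sum of $M_j+J_j$ over the free coordinates starts at no more than $d+1$, and each query lowers it by at least $\theta$ in expectation. So the expected depth is at most $(d+1)/\theta$. Truncate the tree at depth $\lceil 2(d+1)/(\theta\delta)\rceil$. The unfinished leaves then have probability at most $\delta/2$, and $\sum_i U_i^2 \leq 1$ on them.
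\end{proof}

\paragraph{Reveal step $0$.} Let $w_i^A(x)$ be the expected number of marks that Alice makes at $i$ when she runs her marked preprocessing on oracle $x$. Define $w_i^B$ likewise. These are nonnegative polynomials of degree at most $2q$. Eve uses the tree of Lemma~\ref{lem:tree} with
\[
    U_i = \frac{w_i^A + w_i^B}{2q}, \qquad \delta = \frac{\eta_0}{4q^2}.
\]

\paragraph{Reveal step $j \geq 1$.} Suppose the earlier steps have been defined, and let $\pi_j$ be the public record at the end of talk phase $j$. Eve computes the following quantities in $\calE_0$, conditioned on $\pi_j$ and marking early:
\begin{itemize}
    \item the expected numbers $u_i^A$ and $u_i^B$ of layer-$j$ marks that Alice and Bob make at $i$;
    \item the probabilities $m_i^A$ and $m_i^B$ that Alice and Bob have an earlier live mark at $i$.
\end{itemize}
She reveals the set $\Delta_j$ of unrevealed $i \in [N]$ with $u_i^A+u_i^B \geq \eta_j$. Such an $i$ is revealed from Alice if $m_i^A \geq m_i^B$, and from Bob otherwise. Note that $|\Delta_j| \leq 2q/\eta_j$.

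Eve follows this same rule for every $\rho$. It is well defined, because any record possible in $\calE_\rho$ is possible in $\calE_0$.

\begin{lemma} \label{lem:base}
Eve makes $\poly(q/\eta_0)$ queries. We have $b_0(\rho) \leq \eta_0$ for every $\rho$, and $b_j(0) \leq 7q^2\sqrt{\lambda}$ for every $j$.
\end{lemma}
\begin{proof}
The query bound is immediate. During preprocessing Bob's oracle is in effect the string $\hat y$ that equals $x$ on $K_0(x)$ and $y$ elsewhere. This string is uniform, and $K_0(\hat y) = K_0(x)$. Given $x$ and $y$, the two parties' preprocessing marks are independent. By Cauchy--Schwarz, the expected number of positions with live marks of both parties is therefore at most
\[
    \E \sum_{i \notin K_0(x)} w_i^A(x)\,w_i^B(\hat y) \leq 4q^2\delta = \eta_0.
\]
Case (b) cannot occur in layer $0$, so $b_0(\rho) \leq \eta_0$.

Now let $\rho = 0$, and let $c_j$ be the expected number of positions with live marks of both parties by the end of layer $j$. A position that first qualifies in layer $j$ lies outside $\Delta_j$ and receives a layer-$j$ mark from one party. Given $\pi_j$, that party marks it with probability less than $\eta_j$. By~\eqref{eq:indep} this is independent of the other party's marks, of which there are at most $q$. Hence $c_j \leq c_{j-1} + 2q\eta_j$, and so $c_j \leq 4q\eta_j$.

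Again by~\eqref{eq:indep}, $\E\sum_i m_i^Am_i^B = c_{j-1}$. The probability that step $j$ causes case (b) is thus at most
\[
    \E\sum_{i \in \Delta_j} \min\{m_i^A,m_i^B\}
    \leq \E\Bigl(|\Delta_j| \sum_i m_i^Am_i^B\Bigr)^{1/2}
    \leq \Bigl(\frac{2q}{\eta_j}\cdot 4q\eta_{j-1}\Bigr)^{1/2} \leq 3q\sqrt{\lambda}.
\]
Altogether $b_j(0) \leq 4q\lambda + 3qD\sqrt\lambda \leq 7q^2\sqrt\lambda$.
\end{proof}

\section{Proof of our decoupling theorem} \label{sec:proof}

The whole proof rests on the next lemma. It says that a classical record is sensitive to $\rho$ only to the extent that the parties' queries collide. Primes denote derivatives in $\rho$, and terms with $P_\rho(\omega)=0$ are omitted.

\begin{lemma} \label{lem:fisher}
There is $A = O(q^4/\gamma)$, with $A \geq 2$, for which the following holds. Run $\calE_\rho$ to the end of layer $j$, where $0 \leq j \leq D$. Continue with any local operations and classical messages that use neither the oracles nor the earlier marks. Then for $0 \leq \rho < 1$ the law $P_\rho$ of the resulting record satisfies
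\[
    \sum_\omega \frac{P_\rho'(\omega)^2}{P_\rho(\omega)} \leq \frac{A^2\, b_j(\rho)}{1-\rho}.
\]
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_j = \sup_\rho \sqrt{b_j(\rho)}$. In the setting of Lemma~\ref{lem:fisher}, Cauchy--Schwarz gives, for every event $\calF$,
\begin{equation} \label{eq:event}
    \sum_{\omega \in \calF} |P'_\rho(\omega)| \leq \sqrt{P_\rho(\calF)} \cdot \frac{A\beta_j}{\sqrt{1-\rho}}.
\end{equation}
On $[0,1)$ the function $P_\rho(\calF)$ is either positive or identically zero. Since $\int_0^1 (1-\rho)^{-1/2}\,d\rho = 2$, integrating gives
\[
    \sqrt{P_\rho(\calF)} \leq \sqrt{P_0(\calF)} + A\beta_j.
\]

For $j < D$, take as the continuation talk phase $j+1$, followed by the marks of layer $j+1$ made early. Then $B_{j+1}$ is an event of the record, so
\begin{equation} \label{eq:recursion}
    \beta_{j+1} \leq \sqrt{b_{j+1}(0)} + A\beta_j.
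\end{equation}
Together with Lemma~\ref{lem:base} this yields $\beta_D \leq 2A^D\sqrt7\,q\lambda^{1/4}$.

Now take $j = D$, and let the continuation be the rest of the protocol. Apply~\eqref{eq:event} with $\calF$ the set of all records and integrate. The total variation distance between $\calE_0$ and $\calE_1$ is at most $A\beta_D$. Choose
\[
    \gamma = \frac{\eps}{4q}, \qquad \lambda = \Bigl(\frac{\eps}{12\,qA^{D+1}}\Bigr)^4.
\]
Then $A\beta_D \leq \eps/2$. Also $\calE_1$ is within distance $2q\gamma = \eps/2$ of the real execution.

Let $(\pi^*,a^*,b^*)$ be Eve's view and the two outputs in $\calE_0$. The required conditional independence is~\eqref{eq:indep}. Finally, $1/\eta_0 = \lambda^{-(D+1)} = (q/\eps)^{O((D+1)^2)}$, which gives the query bound.
\end{proof}

\begin{remark} \label{rem:loss}
The recursion~\eqref{eq:recursion} loses a factor $A$ per layer. The same obstacle arises for a single party, where Theorem~\ref{thm:AA} overcomes it. We do not know how to apply that theorem to a party that starts from a postselected quantum state.
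\end{remark}

\subsection{Proof of Lemma~\ref{lem:fisher}}

For a record $\omega$, abbreviate
\[
    \psi = \psi_\omega(x), \quad \phi = \phi_\omega(y), \quad \psi_i = \partial_i\psi, \quad \phi_i = \partial_i\phi, \quad \Psi = \psi\otimes\phi, \quad [\![F]\!] = \E[\chi_\omega F].
\]
Thus $P_\rho(\omega) = [\![\,\norm{\Psi}^2]\!]$, which we shorten to $P$. We have $\E\chi_\omega = 2^{-|K|}$ for every $\rho$. Conditioned on $\chi_\omega = 1$ the blocks remain independent, with these laws:
\begin{itemize}
    \item for $i \notin K$, block $i$ has its original law;
    \item for $i \in K^A$, $x_i = z_i$ and $y_i$ has mean $\rho z_i$;
    \item for $i \in K^B$, $y_i = z_i$ and $x_i$ has mean $\rho z_i$.
\end{itemize}

We will bound $P'$ in terms of the following quantities:
\begin{align*}
    X_\omega &= \av{\Norm{\sum_{i \notin K} \psi_i\otimes\phi_i}^2}, &
    Y_\omega &= \av{\sum_{i \in [N]} \norm{\psi_i}^2\norm{\phi_i}^2}, \\
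    V_\omega &= \av{\norm{\psi}^2\sum_{i \in K^A}\norm{\phi_i}^2}, &
    W_\omega &= \av{\Norm{\sum_{i \in K^A} z_i\,\psi\otimes\phi_i}^2}, \\
    Z_\omega &= \av{\sum_{i \in [N]}\norm{\psi_i}^2 \cdot \sum_{i \in K^A}\norm{\phi_i}^2}.
\end{align*}
A star on one of these means that the roles of Alice and Bob are exchanged. Every bound below holds equally for the starred quantity.

\paragraph{Differentiating in $\rho$.} Put $\alpha = \norm{\psi}^2$ and $\beta = \norm{\phi}^2$. Differentiating the conditional law one block at a time gives
\begin{equation} \label{eq:derivative}
    P' = \av{\sum_{i \notin K} \partial_i\alpha\,\partial_i\beta + \alpha\sum_{i \in K^A} z_i\,\partial_i\beta + \beta\sum_{i \in K^B} z_i\,\partial_i\alpha}.
\end{equation}
Because the vectors are real,
\begin{equation} \label{eq:real}
    \partial_i\alpha = 2\langle\psi,\psi_i\rangle - 2x_i\norm{\psi_i}^2, \qquad
    \partial_i\beta = 2\langle\phi,\phi_i\rangle - 2y_i\norm{\phi_i}^2.
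\end{equation}

Let $L = 8q/(1-\rho)$. We claim that
\begin{equation} \label{eq:ratio}
    \av{\sum_{i \notin K^B}\norm{\psi}^2\norm{\phi_i}^2} \leq LP, \qquad
    \av{\sum_{i \notin K}\norm{\psi_i}^2\norm{\phi_i}^2} \leq LP,
\end{equation}
together with the mirror image of the first inequality. Work under the conditional law, and fix all blocks except block $i$. Each possible value of block $i$ has probability at least $(1-\rho)/4$. So at each such value,
\[
    \norm{\Psi-\E_i\Psi}^2 \leq \frac{4}{1-\rho}\,\E_i\norm{\Psi-\E_i\Psi}^2.
\]
For $i \notin K^B$, the vector $\psi\otimes\phi_i$ is a signed average of two such values of $\Psi - \E_i\Psi$. For $i \notin K$, the vector $\psi_i\otimes\phi_i$ is a signed average of four. Both therefore obey the same bound. Since $\Psi$ has block degree at most $2q$, Fact~\ref{fact:ES}(i) gives~\eqref{eq:ratio}.

Substitute~\eqref{eq:real} into~\eqref{eq:derivative}. The product of the two inner products is
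\[
    4\,\av{\sum_{i \notin K}\langle\psi,\psi_i\rangle\langle\phi,\phi_i\rangle}
    = 4\,\av{\Bigl\langle\Psi,\ \sum_{i \notin K}\psi_i\otimes\phi_i\Bigr\rangle},
\]
which is at most $4\sqrt{PX_\omega}$ in absolute value. This step is where classical communication matters: the state belonging to each record is a product of two real vectors.

The other three terms from $i \notin K$ are each at most $4\sqrt{LPY_\omega}$ in absolute value, by Cauchy--Schwarz and~\eqref{eq:ratio}. For example,
\[
    \av{\sum_{i \notin K}\norm{\psi}\,\norm{\psi_i}\,\norm{\phi_i}^2}
    \leq \av{\sum_{i \notin K}\norm{\psi}^2\norm{\phi_i}^2}^{1/2}\, Y_\omega^{1/2}.
\]
The terms from $K^A$ contribute at most $2\sqrt{PW_\omega} + 2V_\omega$. Here $V_\omega \leq \sqrt{LPV_\omega}$ by~\eqref{eq:ratio}. The terms from $K^B$ are symmetric. We conclude that
\begin{equation} \label{eq:pointwise}
    (P')^2 \leq O(L)\cdot P\cdot\bigl(X_\omega + Y_\omega + V_\omega + V^*_\omega + W_\omega + W^*_\omega\bigr).
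\end{equation}
It remains to sum these quantities over $\omega$. Put
\[
    R = 16\,q^4\gamma^{-2}\,b_j(\rho).
\]

\paragraph{Derivatives are dominated by marks.} Let $s$ be a slot of Alice and let $i \in [N]$. If $i$ is already revealed at slot $s$, put $\psi^{s,i} = 0$. Otherwise let $\psi^{s,i}$ be computed like $\psi$, with $\Pi_i$ inserted at slot $s$ and with the variable $x_i$ negated in all later slots. Changing the oracle from $x^{\oplus i}$ to $x$ one slot at a time gives
\[
    x_i\psi_i = \sum_s \psi^{s,i}, \qquad\text{and hence}\qquad \norm{\psi_i}^2 \leq q\sum_s\norm{\psi^{s,i}}^2.
\]

A nonzero vector $\psi^{s,i}_\omega$ is a multiple of Alice's state in another record $\omega'$, as follows.
\begin{itemize}
    \item If $s$ is unmarked in $\omega$, obtain $\omega'$ by giving it a mark at $i$ with coin $1$. The squared ratio of the two vectors is $2(1-\gamma)/\gamma$.
    \item If $s$ is marked in $\omega$, the mark must be at $i$. Obtain $\omega'$ by changing its coin. The ratio is $1$.
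\end{itemize}
In both cases the change of $f_i$ lasts exactly as long as the variable $x_i$ is in use. The record $\omega'$ has a live mark at $(s,i)$, and it agrees with $\omega$ in its public part and in Bob's part. Moreover,
\begin{equation} \label{eq:dominate}
    \norm{\psi_\omega^{s,i}}^2 \leq \frac2\gamma\,\norm{\psi_{\omega'}}^2,
    \quad\text{and each pair $(\omega',s)$ arises from at most two pairs $(\omega,i)$.}
\end{equation}
The same statements hold for Bob's vectors $\phi^{t,i}$.

Apply~\eqref{eq:dominate} on both sides and use~\eqref{eq:record}. This bounds $\sum_\omega Y_\omega$ by $q^2(4/\gamma)^2$ times the expected number of pairs of live marks, one from each party, at a common position. That number is at most $q^2$, and it is zero outside $B_j$.

Likewise, $\sum_\omega V_\omega$ is at most $q(4/\gamma)$ times the expected number of Bob's live marks in $K^A$. For $\sum_\omega Z_\omega$ we get $q^2(4/\gamma)^2$ times the expected product of this number with the number of Alice's live marks. Both counts vanish outside $B_j$. Hence
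\begin{equation} \label{eq:YVZ}
    \sum_\omega Y_\omega \leq R, \qquad \sum_\omega V_\omega \leq R, \qquad \sum_\omega Z_\omega \leq R.
\end{equation}
The same argument proves~\eqref{eq:YVZ} for records that stop just before a reveal step $\ell$, where $1 \leq \ell \leq j$, with $\Delta_\ell^A$ in place of $K^A$.

\paragraph{The coherent sum $X$.} We first treat the sum over all $i \in [N]$. Define $\tilde\psi^{s,i}$ like $\psi^{s,i}$, but with $x_i$ negated in the slots \emph{before} $s$ rather than after it. Define $\tilde\phi^{t,i}$ similarly. Running the hybrid argument in the opposite order gives $x_i\psi_i = \sum_s\tilde\psi^{s,i}$. Therefore
\[
    \sum_{i \in [N]}\psi_i\otimes\phi_i = \sum_{s,t}\Xi^{s,t},
    \qquad\text{where}\qquad
    \Xi^{s,t} = \sum_{i \in [N]} x_iy_i\,\tilde\psi^{s,i}\otimes\tilde\phi^{t,i}.
\]

Fix $s$ and $t$. By symmetry, assume that Bob's slot $t$ is the later one. After slot $t$, the same operations are applied to every summand of $\Xi^{s,t}$. For fixed $x$ and $y$ these operations, including the later factors of $\chi_\omega$, form a complete measurement. Summing over the rest of the record therefore preserves the squared norm, and we may stop all records just after slot $t$.

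At that moment Bob's query register holds $i$ in the $i$th summand. So the summands are orthogonal, and
\[
    \sum_\omega [\![\,\norm{\Xi^{s,t}}^2]\!]
    = \sum_{\omega \text{ up to slot } t}\ \sum_{i}\ [\![\,\norm{\tilde\psi^{s,i}}^2\norm{\tilde\phi^{t,i}}^2]\!].
\]
The $i$th term vanishes unless $i$ is still unrevealed. In that case $\chi_\omega$ does not involve block $i$, and negating both $x_i$ and $y_i$ preserves the measure. This substitution turns $\tilde\psi^{s,i}$ into $-\psi^{s,i}$ and $\tilde\phi^{t,i}$ into $-\phi^{t,i}$.

By~\eqref{eq:dominate}, the right side is thus at most $(4/\gamma)^2$ times the probability that $s$ and $t$ carry live marks at a common position. That probability is at most $b_j(\rho)$. Cauchy--Schwarz over the at most $q^2$ pairs $(s,t)$ now gives
\[
    \sum_\omega \av{\Norm{\sum_{i \in [N]}\psi_i\otimes\phi_i}^2} \leq R.
\]

To remove the positions in $K^A$, use
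\begin{equation} \label{eq:CS}
    \Norm{\sum_{i \in K^A}\psi_i\otimes\phi_i}^2 \leq \sum_{i \in [N]}\norm{\psi_i}^2\cdot\sum_{i \in K^A}\norm{\phi_i}^2
\end{equation}
and the bound on $Z$ in~\eqref{eq:YVZ}. The positions in $K^B$ are symmetric. It follows that
\begin{equation} \label{eq:X}
    \sum_\omega X_\omega \leq 9R.
\end{equation}

\paragraph{The one-block term $W$.} The sum $\sum_i z_i\phi_i(y)$ is a one-block decoupled polynomial in the sense of~\cite{OZ16}. It may have far more than $q$ terms, so we need a bound that does not depend on their number.

Positions revealed in step $0$ have $\phi_i = 0$. For $1 \leq \ell \leq j$, let $W^\ell_\omega$ be defined like $W_\omega$ with $\Delta = \Delta^A_\ell$ in place of $K^A$. Then $W_\omega \leq j\sum_\ell W_\omega^\ell$.

Fix $\ell$. For $i \in \Delta$ we have $z_i = x_i$ whenever $\chi_\omega = 1$, and Bob never uses $y_i$ after step $\ell$. So from step $\ell$ onward the same operations are applied to every summand. As before, summing over the rest of the record lets us stop just before step $\ell$. For the stopped records,
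\[
    \sum_{i \in \Delta} x_i\,\psi\otimes\phi_i = \sum_{i \in \Delta} x_iG_i + \sum_{i \in \Delta}\psi_i\otimes\phi_i,
    \qquad\text{where}\qquad G_i = (\psi - x_i\psi_i)\otimes\phi_i.
\]

The function $G_i$ does not depend on block $i$, and this block is still unconditioned. Hence $\E_i[x_iG_i] = 0$. Also $x_iG_i$ has block degree at most $2q$. Fact~\ref{fact:ES}(ii) gives
\[
    \av{\Norm{\sum_{i \in \Delta} x_iG_i}^2}
    \leq 2q\,\av{\sum_{i \in \Delta}\norm{G_i}^2}
    \leq 4q\,\av{\sum_{i \in \Delta}\bigl(\norm{\psi}^2+\norm{\psi_i}^2\bigr)\norm{\phi_i}^2}.
\]
By the stopped form of~\eqref{eq:YVZ}, the right side sums over $\omega$ to at most $8qR$. By~\eqref{eq:CS} with $\Delta$ in place of $K^A$, the squared norm of $\sum_{i \in \Delta}\psi_i\otimes\phi_i$ sums to at most $R$. Therefore $\sum_\omega W^\ell_\omega \leq 16qR+2R \leq 18qR$. Since $j \leq q$,
\begin{equation} \label{eq:W}
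    \sum_\omega W_\omega \leq 18q^3R.
\end{equation}

\paragraph{Combining the estimates.} Divide~\eqref{eq:pointwise} by $P$, sum over $\omega$, and apply~\eqref{eq:YVZ}, \eqref{eq:X} and~\eqref{eq:W}. This gives
\[
    \sum_\omega\frac{P'_\rho(\omega)^2}{P_\rho(\omega)} \leq O(Lq^3R) = O\Bigl(\frac{q^8}{\gamma^2}\Bigr)\cdot\frac{b_j(\rho)}{1-\rho},
\]
which is Lemma~\ref{lem:fisher}. \qed

\begin{thebibliography}{KNVY26}

\bibitem[AA14]{AA14}
S.~Aaronson and A.~Ambainis.
The need for structure in quantum speedups.
\emph{Theory of Computing}, 10(6):133--166, 2014.

\bibitem[ACC$^+$22]{ACC22}
P.~Austrin, H.~Chung, K.-M.~Chung, S.~Fu, Y.-T.~Lin, and M.~Mahmoody.
On the impossibility of key agreements from quantum random oracles.
In \emph{CRYPTO}, 2022.

\bibitem[AGL24]{AGL24}
P.~Ananth, A.~Gulati, and Y.-T.~Lin.
Cryptography in the common Haar state model: feasibility results and separations.
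In \emph{TCC}, 2024.

\bibitem[ALL22]{ALL22}
A.~Anshu, Z.~Landau, and Y.~Liu.
Distributed quantum inner product estimation.
In \emph{STOC}, 2022.

\bibitem[BBBV97]{BBBV97}
C.~Bennett, E.~Bernstein, G.~Brassard, and U.~Vazirani.
Strengths and weaknesses of quantum computing.
\emph{SIAM Journal on Computing}, 26(5):1510--1523, 1997.

\bibitem[BDST26]{BDST26}
G.~Blanc, J.~Docter, C.~Strassle, and L.-Y.~Tan.
Quantum speedups require structure or depth.
arXiv:2608.19158, 2026.

\bibitem[BM09]{BM09}
B.~Barak and M.~Mahmoody-Ghidary.
Merkle puzzles are optimal: an $O(n^2)$-query attack on any key exchange from a random oracle.
In \emph{CRYPTO}, 2009.

\bibitem[CKT26]{CKT26}
A.~Cakan, D.~Khurana, and K.~Tomer.
Impossibility of PKE from quantum random oracles via a strong Aaronson--Ambainis simulation theorem.
arXiv:2612.06198, 2026.

\bibitem[DFMS19]{DFMS19}
J.~Don, S.~Fehr, C.~Majenz, and C.~Schaffner.
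Security of the Fiat--Shamir transformation in the quantum random-oracle model.
In \emph{CRYPTO}, 2019.

\bibitem[IR89]{IR89}
R.~Impagliazzo and S.~Rudich.
Limits on the provable consequences of one-way permutations.
In \emph{STOC}, 1989.

\bibitem[KNVY26]{KNVY26}
F.~Kitagawa, R.~Nishimaki, \'A.~Vill\'anyi, and T.~Yamakawa.
Towards the impossibility of imperfectly complete key agreement in the QROM.
arXiv:2608.17610, 2026.

\bibitem[LLLL26]{LLLL26}
L.~Li, Q.~Li, X.~Li, and Q.~Liu.
Impossibility of perfectly complete many-round key agreement in the QROM.
arXiv:2608.03824, 2026.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[OZ16]{OZ16}
R.~O'Donnell and Y.~Zhao.
Polynomial bounds for decoupling, with applications.
In \emph{CCC}, 2016. arXiv:1512.01603.

\bibitem[PKE26]{PKE26}
Classical eavesdroppers break public-key encryption from quantum random oracles.
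arXiv:2612.11454, 2026.

\bibitem[Tur26]{Tur26}
D.~Turturean.
A proof of the Aaronson--Ambainis conjecture.
arXiv:2611.09773, 2026.

\end{thebibliography}

\end{document}
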